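\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\suq}{SU_q(2)}
\newcommand{\summ}{SU_{-1}(2)}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Right coideals and the quantum plane]
{Right coideals of $C(SU_q(2))$ and the quantum plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Tomatsu's classification of the right coideal
$C^*$-algebras of $C(\suq)$. For $0<|q|<1$ we determine their algebras of
highest weight vectors by means of one identity in the localized quantum
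plane. For $q=-1$ we reduce the problem to characters of closed subgroups of
$SU(2)$. For negative $q$ the original list needs a correction, and we prove
the corrected statement.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to classify the right coideals of $C(\suq)$,
$q\in[-1,1]\setminus\{0\}$, by elementary means. A \emph{right coideal} is a
unital $C^*$-subalgebra $A$ with $\delta(A)\subset A\otimes C(\suq)$, where
$\delta$ is the coproduct. Two of them are \emph{conjugate} if the left action
$\beta^L$ of the maximal torus $\T$ carries one onto the other. For $q=1$,
Gelfand duality shows that they are the algebras $C(\Gamma\backslash SU(2))$
with $\Gamma$ a closed subgroup. For $|q|<1$ there are also the quantum
spheres of Podle\'s \cite{Po1}, most of which are not quotients by quantum
subgroups \cite{Po2}.

The classification is due to Tomatsu \cite{To}. Following Wassermann
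\cite{Wa}, he attaches to $A$ a graph of norm $2$, called its multiplicity
diagram or its type, and examines the graphs one by one with Clebsch--Gordan
coefficients. A second approach is that of De Commer and Yamashita
\cite{DY1,DY2}. They use Tannaka--Krein duality for module categories and the
universal property of the Temperley--Lieb category to encode all ergodic
actions by weighted graphs, and equivariant maps by systems of quadratic
equations.

Here is the result. The names of the types are recalled in the Appendix, and
the coideals are described explicitly in Theorems \ref{generic} and
\ref{minus}.

\begin{thm}\label{main}
Up to conjugacy, the right coideals of $C(\suq)$ are as follows.

$(1)$ The case $0<q<1$: The types which occur are $1$, $SU(2)$, $\T_n$
$(n\geq2)$, $\T$ and $D_\infty^*$. The coideals of type $\T$ are the quantum
spheres. Each of the other types has exactly one coideal.

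$(2)$ The case $-1<q<0$: The same holds, with one further type $A_\infty'$.
Its coideals form a sequence $B_k$, $k=1,3,5,\dots$.

$(3)$ The case $q=-1$: The coideals with a bipartite diagram are the algebras
$C(H\backslash SO_{-1}(3))$, where $H$ is a closed subgroup of
$SO_{-1}(3)\cong SO(3)$. The remaining ones are
\begin{center}
\begin{tabular}{ll}
type $1$: & $C(\summ)$,\\
type $\T_n$ (odd $n\geq3$): & $C(\T_n\backslash\summ)$,\\
type $D_1$: & $C(D_1\backslash\summ)$,\\
type $D_n$ (odd $n\geq3$): & $C(D_n\backslash\summ)$ and $C^*(\eta^{n/2})$,\\
type $A_m'$ $(3\leq m\leq\infty)$: & $B_{m,k}$ with $k$ odd, $1\leq k\leq m$.
\end{tabular}
\end{center}
\end{thm}

Part (1) is the statement of \cite{To}. Parts (2) and (3) differ from it,
because the statements in the arXiv text of \cite{To}, to which we refer
throughout, are not correct as printed. For $-1<q<0$, the coideal said there
to be of type $D_1$ is our $B_1$, which has type $A_\infty'$. For $q=-1$, the
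coideal $C^*(\eta^{n/2},\widehat\eta^{\,n/2})$ said to be of type $\T_n$ is our
$B_{n,n}$, which has type $A_n'$. The other coideals of type $A_m'$,
$3\leq m\leq\infty$, are missing there. See Remarks \ref{error} and
\ref{names}. That such types occur is already recorded in
\cite[Section 4]{DY2}; our contribution is the proof.

For $|q|<1$ the idea is the following. The highest weight vectors of $A$ form
a graded subalgebra $R$ of the quantum plane $vx=qxv$. It is closed under
division and under a quantum Jacobian. Once $e=(xv)^{-1}$ is adjoined, the
Jacobian of an element $f$ of degree $n$ with itself is a multiple of
\[
ef^2-(q^n+q^{-n})fef+f^2e .
\]
If some multiplicity in $A$ exceeds one, the polarized formula gives $xv\in R$.
Otherwise it shows that $e$ is a sum of three eigenvectors for conjugation by
$f$, and this produces a quadratic form commuting with $R$. Both signs of $q$
are treated together, and there are no polyhedral or finite dihedral cases to
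exclude. We use neither a reconstruction theorem nor Podle\'s'
classifications. Graphs enter only at the end, to name the coideals already
found.

Several tools are borrowed. The Jacobian is one of the products of
eigenvectors used in \cite{Wa,To}. The splitting behind Lemma \ref{division}
appears in \cite{Ch}. Graded rings of fractions are a standard device
\cite{AS}, and Skryabin \cite{Sk} relates quantum homogeneous spaces to rings
of fractions in general. Quantum spheres as kernels of twisted primitive
elements go back to Koornwinder, see \cite{DK}. The coideal of type
$D_\infty^*$ is the quantum real projective plane of \cite{HMS}. For $q=-1$ we
use the graded twisting of Bichon, Neshveyev and Yamashita \cite{BNY}, who
applied it to quantum subgroups.

Section 2 fixes the notation and proves the division property. Section 3
studies highest weight vectors. Sections 4 and 5 contain the classification
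for $0<|q|<1$ and for $q=-1$. In the Appendix we read off the types.

\section{Preliminaries}

The facts on $\suq$ recalled here and at the beginning of Section 3 are
textbook material \cite{BG,KS}. The dense Hopf $*$-algebra $\cO\subset C(\suq)$
has generators $x,u,v,y$ and relations
\begin{gather*}
ux=qxu,\quad vx=qxv,\quad yu=quy,\quad yv=qvy,\quad uv=vu,\\
xy-q^{-1}uv=yx-quv=1,\quad x^*=y,\quad v^*=-qu .
\end{gather*}
The fundamental representation is
$\bigl(\begin{smallmatrix}x&u\\v&y\end{smallmatrix}\bigr)$. We write
$\varepsilon$ for the counit and $h$ for the Haar state. The monomials
$x^au^bv^c$ and $y^{a+1}u^bv^c$ form a basis, and $\cO$ has no zero divisors.
For $\lambda\in\T$, the automorphism $\beta^L_\lambda$ multiplies $x,u$ by
$\lambda$ and $v,y$ by $\bar\lambda$. The fixed point algebra of the subgroup
$\T_n$ of order $n$ is $C(\T_n\backslash\suq)$. We put $\T_0=\T$.

Let $\cO_n$ be the span of the matrix entries of the irreducible representation
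of spin $n/2$. Then $\cO=\bigoplus_{n\geq0}\cO_n$ is an orthogonal sum for the
inner product $h(a^*b)$. The smooth part
$\cA=A\cap\cO=\bigoplus_n(A\cap\cO_n)$ of a right coideal $A$ is dense in $A$.
In this way right coideals correspond bijectively to the unital
$*$-subalgebras of $\cO$ which are right subcomodules.

\begin{lem}\label{division}
If $0\neq a\in\cA$, $b\in\cO$ and $ab\in\cA$, then $b\in\cA$.
\end{lem}

\begin{proof}
Each $\cO_n$ is finite dimensional, so $\cO=\cA\oplus\cA^\perp$. Since
$\cA^*=\cA$, we have $\cA\cA^\perp\subset\cA^\perp$. If $b'$ is the component of
$b$ in $\cA^\perp$, then $ab'\in\cA\cap\cA^\perp=0$. Hence $b'=0$.
\end{proof}

\section{Highest weight vectors}

In this section and the next, $0<|q|<1$ and
$[n]=(q^n-q^{-n})/(q-q^{-1})$. The algebra $U_q(sl_2)$ is generated by
functionals $K^{\pm1},E,F$ on $\cO$ with coproducts
\[
K\mapsto K\otimes K,\quad E\mapsto E\otimes K+1\otimes E,\quad
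F\mapsto F\otimes1+K^{-1}\otimes F .
\]
The non-zero values of $K,E,F$ on the generators are $\langle K,x\rangle=q$,
$\langle K,y\rangle=q^{-1}$ and $\langle E,u\rangle=\langle F,v\rangle=1$. We
let $U_q(sl_2)$ act on $\cO$ by $X(a)=(\id\otimes X)\delta(a)$. The submodules
are exactly the right subcomodules.

The kernel of $E$ is the \emph{quantum plane} $P$, the algebra generated by
$x$ and $v$. Its part of degree $n$ is $P_n=P\cap\cO_n$, and for $f\in P_n$
\begin{equation}\label{EF}
K(f)=q^nf,\qquad EF(f)=[n]f,\qquad EF^2(f)=[2][n-1]F(f).
\end{equation}
A non-zero $f\in P_n$ generates an irreducible submodule $W(f)$ of spin $n/2$.
The element $F^i(x^{n-j}v^j)$ is a non-zero multiple of the $(j,i)$ entry of
the representation of spin $n/2$, where $0\leq i,j\leq n$. Therefore
\begin{equation}\label{counit}
\varepsilon(F^i(f))\neq0\quad\Longleftrightarrow\quad
x^{n-i}v^i\text{ occurs in }f .
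\end{equation}
A submodule is determined by its highest weight vectors. Thus a right coideal
$A$ is determined by the graded algebra
\[
R=A\cap P ,
\]
and $\dim R_n$ is the multiplicity of spin $n/2$ in $A$.

Let $J$ be the conjugate linear anti-automorphism of $P$ with $J(x)=v$ and
$J(v)=-qx$. On a word of length $n$ in $u,y$, the operator $E^n$ substitutes
$x$ for $u$ and $v$ for $y$, up to a non-zero factor depending only on $n$.
So $E^n(f^*)$ is a non-zero multiple of $J(f)$ for $f\in P_n$, and
$W(f)^*=W(J(f))$. Hence a submodule is $*$-closed if and only if its
intersection with $P$ is $J$-stable.

We embed $P$ into the skew Laurent polynomial ring
\[
Q=\bigoplus_{n\in\Z}Q_n,\qquad Q_n=x^n\,\C(z),\qquad r(z)\,x=x\,r(qz),
\]
by $v=xz$. Then $P_n$ consists of the elements $x^np(z)$ with $p$ a polynomial
of degree at most $n$. A graded subalgebra of $Q$ is a \emph{graded skew field}
if it contains the inverses of its non-zero homogeneous elements. If its part
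of degree $0$ is $\C$, it is spanned by the integer powers of one homogeneous
element. So it is commutative, and its homogeneous parts have dimension at most
one. This applies to the centralizer $Z(f)$ in $Q$ of any non-zero $f\in Q_n$
with $n\neq0$, since a rational function with $r(q^nz)=r(z)$ is constant.

\begin{lem}\label{fractions}
Let $L$ be the span of the fractions $f^{-1}f'$ of non-zero homogeneous
elements of $R$. Then $L$ is a graded skew field, every non-zero homogeneous
element of $L$ is such a fraction, and $L\cap P=R$.
\end{lem}

\begin{proof}
Let $f,f'\in R$ be non-zero and homogeneous of degree at most $c$. If
$Rf\cap Rf'=0$, then $d_N=\sum_{n\leq N}\dim R_n$ satisfies
$d_{N+c}\geq2d_N$ for all $N$, contrary to $d_N\leq(N+1)^2$. Hence $af=a'f'$
for some non-zero homogeneous $a,a'\in R$. This provides common denominators,
and it gives $f'f^{-1}=a'^{-1}a$. The first two assertions follow. The last
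one is then Lemma \ref{division}.
\end{proof}

For $f\in P_n$ and $f'\in P_m$ with $n,m\geq1$, define the \emph{Jacobian}
\[
\{f,f'\}=(q-q^{-1})\bigl([m]F(f)f'-q^m[n]fF(f')\bigr).
\]
By \eqref{EF} it is killed by $E$. Hence it lies in $P$, and it lies in $R$ if
$f$ and $f'$ do.

\begin{lem}\label{jacobian}
Put $e=(xv)^{-1}\in Q_{-2}$. Then
\[
\{f,f'\}=[m]\,eff'-[m+n]\,fef'+[n]\,ff'e .
\]
\end{lem}

\begin{proof}
The relations of $\cO$ show that the inclusion $P\subset Q$ extends to a
homomorphism $\omega:\cO\to Q$ with $\omega(u)=0$ and $\omega(y)=x^{-1}$. We
claim that
\[
(q-q^{-1})\,\omega(F(f))=ef-q^{-n}fe\qquad(f\in P_n).
\]
Both sides obey the rule $\partial(ff')=\partial(f)f'+q^{-n}f\partial(f')$.
They agree on $x$ and $v$, because $F(x)=u$, $F(v)=y$, $xe=qex$ and
$ev=qve=qx^{-1}$. This proves the claim. Now apply $\omega$ to the definition
of $\{f,f'\}$ and use $q^{-n}[m]+q^m[n]=[m+n]$.
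\end{proof}

\section{Classification of right coideals of $C(\suq)$: $0<|q|<1$ case}

For $t\geq0$ and odd $k\geq1$ we put
\begin{gather*}
g_t=qx^2+t\,xv-v^2=x^2\psi(z),\qquad \psi(z)=q+tz-qz^2,\\
t_k=|q|\bigl(|q|^{-k/2}-|q|^{k/2}\bigr).
\end{gather*}
Note that $J(g_t)=-qg_t$.

\begin{thm}\label{generic}
Each row of the following table defines a right coideal, and every right
coideal is conjugate to exactly one of them.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lll}
$A$ & $R$ & \\ \hline
$\C$ & $\C$ & \\
$C(\T_n\backslash\suq)$ & $\mathrm{span}\{x^av^b\mid a-b\in n\Z\}$ & $n\geq0$\\
$S_t$ & $\C[g_t]$ & $t\geq0$\\
$A_{D_\infty^*}$ & $\C[g_0^2]$ & \\
$B_k$ & $Z(g_{t_k})\cap P$ & $q<0$, odd $k\geq1$
\end{tabular}
\end{center}
\end{thm}

The coideals $C(\T\backslash\suq)$ and $S_t$ consist of one copy of each integer
spin and are generated by their part of spin $1$. They are the quantum spheres.
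We begin by computing the centralizer of $g_t$.

\begin{lem}\label{centralizer}
We have $Z(g_t)\cap P=\C[g_t]$, unless $q<0$ and $t=t_k$ for an odd $k\geq1$.
In that case $Z(g_t)\cap P=\C[g_t]\oplus f_k\C[g_t]$ with $0\neq f_k\in P_k$.
\end{lem}

\begin{proof}
The homogeneous parts of $Z(g_t)$ have dimension at most one, so its even part
is $\C[g_t^{\pm1}]$. A non-zero element $x^np(z)\in Q_n$ commutes with $g_t$ if
and only if
\begin{equation}\label{difference}
\frac{p(q^2z)}{p(z)}=\frac{\psi(q^nz)}{\psi(z)} .
\end{equation}
Suppose that this holds with $n$ odd, and let $\rho,\rho'$ be the roots of
$\psi$. The left side has as many zeros as poles in $q^{2\Z}\rho$. Since
$q^{-n}\rho$ is not in this set, $q^{-n}\rho'$ must be. After relabelling,
$\rho'=q^{-k}\rho$ with $k\geq1$ odd. The roots are real, with
$\rho\rho'=-1$ and $\rho+\rho'=t/q$. So this happens exactly when $q<0$ and
$t=t_k$.

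In that case $\psi(z)=q(1-z/\rho)(1-q^kz/\rho)$, and
\[
p(z)=\prod_{i=0}^{k-1}(1-q^{2i}z/\rho)
\]
solves \eqref{difference} with $n=k$. Put $f_k=x^kp(z)\in P_k$. The odd part
of $Z(g_t)$ is spanned by the $f_kg_t^l$, $l\in\Z$. If one with $l<0$ were in
$P$, then $f_k\in Pg_t$ and $\psi$ would divide $p$. But $p(\rho')\neq0$.
\end{proof}

We now prove Theorem \ref{generic}. Step (I) constructs the coideals, and
(II)--(IV) show that there are no others.

\medskip
(I) Existence. Put $X=t(K-1)-(q-q^{-1})(E+qFK)$. Its coproduct is
$X\otimes K+1\otimes X$. The maps $D=(X\otimes\id)\delta$ and
$\beta=(K\otimes\id)\delta$ are right comodule maps of $\cO$, and
\[
D(ab)=D(a)\beta(b)+aD(b).
\]
Hence $\ker D$ is a unital subalgebra and a subcomodule. On $P$ we have
$\beta(f)=e^{-1}fe$. It follows that
\[
D(f)=(g_tf-fg_t)\,e\qquad(f\in P),
\]
since both sides obey the above product rule and both send
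\[
x\mapsto t(q-1)x-(q-q^{-1})v,\qquad v\mapsto q(1-q^2)x+t(q^{-1}-1)v .
\]
So $\ker D\cap P=Z(g_t)\cap P$. This is $J$-stable, and therefore $\ker D$ is
$*$-closed. We obtain $B_k$ from $\ker D$, and $S_t$ from its part of integer
spin.

Next let $g=g_0$, so that $e=q(z^{-1}-z)g^{-1}$. Insert this into Lemma
\ref{jacobian}, and use $fz^{\pm1}=q^{\mp n}z^{\pm1}f$ for $f\in P_n$. Since
$[m]-q^{\mp n}[m+n]+q^{\mp(m+n)}[n]=0$, we get
\begin{equation}\label{vanish}
\{g^k,g^l\}=0\qquad(k,l\geq1).
\end{equation}
The smooth part of $S_0$ is $\bigoplus_kW_k$, where $W_k=W(g^k)$. For $k\geq1$,
the module $W_1\otimes W_k$ has spins $k-1$, $k$ and $k+1$. Multiplication sends
its highest weight vector of spin $k$ to a multiple of $\{g,g^k\}=0$. Thus
$W_1W_k\subset W_{k-1}+W_{k+1}$. Since also $W_k\subset W_1^k$, the space
$\bigoplus_kW_{2k}=\sum_kW_1^{2k}$ is a $*$-algebra. This gives
$A_{D_\infty^*}$.

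The listed coideals are pairwise non-conjugate. Indeed, $\beta^L$ preserves
those in the first two rows, the multiplicities separate the last three rows
and the various $B_k$, and $\beta^L_\lambda(g_t)\in\C g_{t'}$ forces $t=t'$.

\medskip
From now on $A\neq\C$ is an arbitrary right coideal, with $R$ and $L$ as in
Section 3.

\medskip
(II) $xv\in R$ case. Conjugation by $xv$ preserves $L\cap P=R$, and it
multiplies $x^av^b$ by $q^{a-b}$. Its eigenvalues on each $P_n$ are distinct,
so $R$ is spanned by monomials. The pairs $(a,b)\in\Z^2$ with $x^av^b\in L$ form
a subgroup containing $(1,1)$. It is therefore $\{(a,b)\mid a-b\in n\Z\}$ for
some $n\geq0$, and $A=C(\T_n\backslash\suq)$.

\medskip
(III) $L_0\neq\C$ case. Take a non-constant $r=f^{-1}f'\in L_0$ with
$f,f'\in R_n$. By Lemma \ref{jacobian},
\[
f^{-1}\{f,f'\}f'^{-1}-f^{-1}\{f,f\}f^{-1}=[n]\,f\,(rer^{-1}-e)\,f^{-1}.
\]
Hence $w=re-er$ lies in $L$. Put $\tilde r(z)=r(q^{-2}z)$, so that
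$ra=a\tilde r$ for every $a\in Q_{-2}$. Then $w=e(\tilde r-r)\neq0$ and
$\tilde r=w^{-1}rw\in L$. It follows that $xv=(\tilde r-r)w^{-1}\in L\cap P=R$,
and we are in case (II).

\medskip
(IV) $L_0=\C$ case. Now $L$ is commutative and $\dim R_n\leq1$ for all $n$.
Take $0\neq f\in R_n$ with $n>0$, and put $\alpha(a)=f^{-1}af$ for $a\in Q$.
By Lemma \ref{jacobian},
\[
w=(\alpha+\alpha^{-1}-q^n-q^{-n})(e)=[n]^{-1}f^{-1}\{f,f\}f^{-1}
\]
lies in $L$. So $\alpha(w)=w$, that is,
\[
(\alpha-q^{-n})(\alpha-1)(\alpha-q^n)(e)=0 .
\]
Hence $e=e_{-1}+e_0+e_1$ with $e_i\in Q_{-2}$ and $\alpha(e_i)=q^{in}e_i$. As
$\alpha(z)=q^nz$, the three elements $z^{-i}e_i$ lie in $Z(f)\cap Q_{-2}$, which
has dimension at most one. So there are a non-zero $g\in Z(f)\cap Q_2$ and
scalars $a,b,c$ with
\[
e=(az^{-1}+b+cz)\,g^{-1},\qquad w=(2-q^n-q^{-n})\,b\,g^{-1}.
\]
The first equality says that $g=x^2(a+bz+cz^2)\in P_2$. The second shows that
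$g\in L\cap P=R$ whenever $xv$ occurs in $g$. Moreover
$L\subset Z(f)\subset Z(g)$, since $Z(f)$ is commutative.

From $J(f)\in\C f$ we get $J(g)\in Z(f)\cap Q_2=\C g$. Since $J^2=q^2$ on $P_2$,
we can rescale $g$ so that $J(g)=-qg$. This means that
$g=q\gamma x^2+b\,xv-\bar\gamma v^2$ with $b$ real. If $\gamma=0$, then
$xv\in R$ and (II) applies. Otherwise, after a conjugation and a real
rescaling, $g=g_t$ with $t\geq0$.

(a) $t>0$ case. Here $g\in R$, so $L$ contains the even part $\C[g^{\pm1}]$ of
$Z(g)$. If $L$ also has a non-zero element of odd degree, then $L=Z(g)$. Thus
$R=\C[g]$ or $R=Z(g)\cap P$. By Lemma \ref{centralizer}, $A$ is $S_t$ or some
$B_k$.

(b) $t=0$ case. By Lemma \ref{centralizer} we have $R\subset\C[g]$, and we may
take
\[
f=g^k=q^kx^n\prod_{i=0}^{k-1}(1-q^{4i}z^2),\qquad n=2k .
\]
By \eqref{vanish}, $F(f)f=q^nfF(f)$. Together with \eqref{EF} this gives
\[
E\bigl(F(f)^2\bigr)=q^{n-1}[2][n]\,fF(f),\qquad
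E\bigl(fF^2(f)\bigr)=[2][n-1]\,fF(f).
\]
So the Hessian $\Theta=q^{n-1}[n]\,fF^2(f)-[n-1]\,F(f)^2$ belongs to
$R_{2n-4}$. The monomials $x^n$ and $x^{n-2}v^2$ occur in $f$, while
$x^{n-1}v$ does not. Hence $\varepsilon(\Theta)\neq0$ by \eqref{counit}. Now
$\Theta^{-1}f^2$ is a non-zero element of $L_4$, and so $g^2\in L$. Therefore
$R=\C[g]$ or $R=\C[g^2]$, and $A$ is $S_0$ or $A_{D_\infty^*}$.

This proves Theorem \ref{generic}. \qed

\begin{rem}\label{error}
For $q<0$ we have $f_1=x-|q|^{-1/2}v$. So $B_1$ is conjugate to the coideal
generated by $|q|^{1/2}x+v$, which is called of type $D_1$ in
\cite[Section 7]{To}. However, $B_1$ contains every spin exactly once, whereas
type $D_1$ has unbounded multiplicities. The exclusion of the types $A_m'$ in
\cite{To} rests on this identification.
\end{rem}

\section{Classification of right coideals of $C(\summ)$}

We first recall $\summ$ as a graded twist of $SU(2)$ \cite{BNY}. Let $\cF$ be
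the algebra of polynomial functions on $SU(2)$, with coordinates $x,u,v,y$. Let
$\cF^0$ and $\cF^1$ be its even and odd parts. Put $j=\diag(i,-i)$ and
$(\theta a)(g)=a(jgj^{-1})$. Thus $\theta$ fixes $x,y$ and changes the signs of
$u,v$. The formulas
\[
a\bullet b=a\,\theta^p(b),\qquad a^*=\theta^p(\bar a)\qquad(a\in\cF^p)
\]
make $\cF$ a new $*$-algebra, namely the subalgebra $\cF^0+\cF^1\theta$ of
$\cF\rtimes\Z_2$. In it $x,u,v,y$ satisfy the relations for $q=-1$, and the
basis monomials change only by signs. The coproduct of $\cF$ remains
multiplicative, because $\delta\theta=(\theta\otimes\theta)\delta$ and
$\delta(\cF^p)\subset\cF^p\otimes\cF^p$. So we may identify $\cO$ with
$(\cF,\bullet,*)$. The right subcomodules are then the subspaces invariant under
right translations, and $\beta^L$ is left translation by the diagonal torus.
Nothing is twisted on $\cF^0$; this is the isomorphism $SO_{-1}(3)\cong SO(3)$.

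For a closed subgroup $\Gamma\subset SU(2)$ and a character
$\chi:\Gamma\to\T$, put
\[
\cF(\Gamma,\chi)=\{a\in\cF\mid a(\gamma g)=\chi(\gamma)a(g)
\text{ for all }\gamma\in\Gamma,\ g\in SU(2)\}.
\]
This space is non-zero by Frobenius reciprocity. We call $(\Gamma,\chi)$
\emph{admissible} if
\[
-1\in\Gamma,\quad\chi(-1)=-1,\quad j\Gamma j^{-1}=\Gamma,\quad
\chi(j\gamma j^{-1})=\overline{\chi(\gamma)}\quad(\gamma\in\Gamma).
\]
In that case $A(\Gamma,\chi)$ denotes the closure of
$\cF(\Gamma,1)\oplus\cF(\Gamma,\chi)$ in $C(\summ)$. Finally let
\[
r_\phi=\begin{pmatrix}\cos\phi&-\sin\phi\\ \sin\phi&\cos\phi\end{pmatrix},
\qquad s=\begin{pmatrix}0&i\\ i&0\end{pmatrix}.
\]
We write $C_{2m}$ for the group generated by $r_{\pi/m}$ if $m<\infty$, and for
the group of all $r_\phi$ if $m=\infty$.

\begin{thm}\label{minus}
The right coideals of $C(\summ)$ without odd part are the algebras
$C(H\backslash SO(3))$ for closed subgroups $H$. The others are, up to
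conjugacy and without repetition, the algebras $A(\Gamma,\chi)$ for the
following pairs.
\begin{enumerate}
\item[(a)] $\Gamma=\T_{2n}$ and $\ker\chi=\T_n$, with $n\geq1$ odd. This is
$C(\T_n\backslash\summ)$.
\item[(b)] $\Gamma=C_{2m}$ and $\chi(r_\phi)=e^{ik\phi}$, with
$2\leq m\leq\infty$, $k$ odd and $1\leq k\leq m$. We denote this coideal by
$B_{m,k}$.
\item[(c)] $\Gamma=\langle\T_{2n},s\rangle$ and $\chi(s)=i$, with $n\geq3$ odd.
\item[(d)] $\Gamma=\langle C_{2n},s\rangle$ and $\chi(s)=i$, with $n\geq3$ odd.
\end{enumerate}
\end{thm}

\begin{lem}\label{pairs}
The map $(\Gamma,\chi)\mapsto A(\Gamma,\chi)$ is a bijection from the admissible
pairs onto the right coideals with non-zero odd part.
\end{lem}

\begin{proof}
The space $\cF(\Gamma,\chi)$ determines $\Gamma$ and $\chi$. Indeed, it is a
non-zero module over $\cF(\Gamma,1)$ inside the domain $\cF$. So a left
translation which acts on it by a scalar fixes $\cF(\Gamma,1)$ pointwise, and
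hence comes from $\Gamma$. Since
\[
\cF(\Gamma,\chi)^*=\cF\bigl(j^{-1}\Gamma j,\ \bar\chi(j\,\cdot\,j^{-1})\bigr),
\]
the last two conditions of admissibility say exactly that $\cF(\Gamma,\chi)$ is
$*$-closed. They imply that $\theta$ preserves $\cF(\Gamma,1)$ and maps
$\cF(\Gamma,\chi)$ onto $\cF(\Gamma,\bar\chi)$. Hence $A(\Gamma,\chi)$ is a right
coideal, with odd part $\cF(\Gamma,\chi)$.

Conversely, let $\cA=\cA^0\oplus\cA^1$ be the smooth part of a right coideal.
By the case $q=1$, we have $\cA^0=\cF(\Gamma,1)$ for a closed subgroup
$\Gamma\ni-1$. Suppose $\cA^1\neq0$. By right invariance there is $a\in\cA^1$
with $a(1)=1$. For $b\in\cA^1$ we have $b\bar a=b\bullet a^*\in\cA^0$, so
\[
b(\gamma)\overline{a(\gamma)}=b(1)\qquad(\gamma\in\Gamma).
\]
Taking $b=a$ gives $|a(\gamma)|=1$. Replacing $b$ by its right translates gives
$b(\gamma g)=a(\gamma)b(g)$. Thus $\chi=a|_\Gamma$ is a character with
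$\chi(-1)=-1$, and $\cA^1\subset\cF(\Gamma,\chi)$. If $c\in\cF(\Gamma,\chi)$, then
$a\bullet c^*=a\bar c\in\cA^0$, and $c^*\in\cA$ by Lemma \ref{division}. Hence
$\cA^1=\cF(\Gamma,\chi)$. This space is $*$-closed, so the pair is admissible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minus}]
The first assertion follows from the case $q=1$. It remains to list the
admissible pairs up to conjugation by $\T$. In $SO(3)$ we regard $\T$ as the
rotations about the vertical axis, so that $j$ is the vertical half-turn. The
axes of $r_\phi$ and $s$ are horizontal and mutually perpendicular.

Since $\chi(-1)=-1$, the element $-1$ is not a commutator in $\Gamma$. So the
image $H$ of $\Gamma$ in $SO(3)$ contains no Klein four-group. By the list of
closed subgroups of $SO(3)$, either $H$ consists of rotations about one axis, or
it is dihedral of order $2n$ with $n\geq3$ odd. In the first case, if $H\neq1$,
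then $j$ normalizes $\Gamma$ exactly when the axis is vertical or horizontal.

(I) $H=1$ or vertical axis. Here $j$ centralizes $\Gamma$, so the condition is
that $\chi$ is real with $\chi(-1)=-1$. This gives (a).

(II) Horizontal axis. After a conjugation, $\Gamma=C_{2m}$ with
$2\leq m\leq\infty$. As $jr_\phi j^{-1}=r_{-\phi}$, every character
$e^{ik\phi}$ with $k$ odd is admissible. The elements of $\T$ normalizing
$\Gamma$ are $\pm1$ and $\pm j$. So $k$ matters exactly up to sign and, for
finite $m$, modulo $2m$. This gives (b).

(III) Dihedral case. The abelianization of $\Gamma$ is cyclic of order $4$,
generated by any lift of a half-turn of $H$. So just two characters are
non-trivial on $-1$, and they are complex conjugate. The normalizer of $\Gamma$
is $\Gamma\sqcup c\Gamma$, where $c$ lifts the half-turn about the main axis,
and $c$ interchanges the two characters. Thus admissibility means
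$j\in c\Gamma$, and then the two characters give conjugate pairs. Now
$j\in c\Gamma$ says that either the main axis is vertical, or the main axis and
one twofold axis are both horizontal. Each configuration is unique up to a
rotation about the vertical axis. This gives (c) and (d).
\end{proof}

\begin{rem}\label{names}
We match this list with the names used in \cite{To}. Let $n$ be odd.

(1) Up to conjugacy, the subgroup $D_n\subset\summ$ is generated by $\T_n$ and
the character $x,y\mapsto0$, $u,v\mapsto1$ of $\cO$. This character is
$a\mapsto a(s)$ on $\cF^0$ and $a\mapsto-i\,a(s)$ on $\cF^1$. Hence
$C(D_n\backslash\summ)=A(\langle\T_{2n},s\rangle,\chi)$ with $\chi(s)=i$. This is
(c) for $n\geq3$, and it is conjugate to $B_{2,1}$ for $n=1$.

(2) For $n\geq3$, the eigenvectors $\eta^{n/2}$ and $\widehat\eta^{\,n/2}$ of
\cite{To} have the highest weight vectors
$\eta_\pm=\sum_b(\pm1)^{n-b}\binom nb x^{n-b}v^b$, with products taken in $\cO$.
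As a function on $SU(2)$, the $b$-th monomial acquires the sign
$(-1)^{b(b-1)/2}$. Therefore
\[
\pm\eta_\pm=\tfrac{1-i}2\,(x\pm iv)^n+\tfrac{1+i}2\,(x\mp iv)^n
\]
with pointwise products. Left translation by $r_\phi$ multiplies $x\pm iv$ by
$e^{\pm i\phi}$, and left translation by $s$ multiplies $\eta_+$ by $i$. So
$C^*(\eta^{n/2},\widehat\eta^{\,n/2})$ is contained in $B_{n,n}$, and
$C^*(\eta^{n/2})$ is contained in the coideal (d). A proper inclusion would give
a strictly larger group $\Gamma$ in Lemma \ref{pairs}. In the first case this is
impossible, as only $C_{2n}$ acts on both $(x\pm iv)^n$ by the same scalar. In
the second case $\Gamma$ would be binary dihedral with the same main axis, but
$r_\phi$ preserves $\C\eta_+$ only if $r_\phi\in C_{2n}$. So both inclusions are
equalities.
\end{rem}

\section{Appendix}

We determine the types of the coideals in Theorems \ref{generic} and
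\ref{minus}. This completes the proof of Theorem \ref{main}.

Let $A$ be a right coideal and let $H_\nu$ be the representation space of spin
$\nu$. We use the following formal properties of finitely generated projective
equivariant Hilbert $A$-modules \cite{DY1}. They form a semisimple category in
which $A$ is irreducible, every irreducible object is a summand of some
$H_\nu\otimes A$, and Frobenius reciprocity holds. The \emph{multiplicity
diagram} has the irreducible modules $\cE_i$ as vertices. Its adjacency matrix
$M$ is given by $H_{1/2}\otimes\cE_i\cong\bigoplus_lM_{il}\,\cE_l$. It is
symmetric and connected, with base vertex $o=[A]$. By the fusion rules, the
multiplicity of spin $n/2$ in $A$ is
\[
\mu_n=(U_n)_{oo},\qquad U_0=1,\quad U_1=M,\quad U_{n+1}=MU_n-U_{n-1}.
\]
In particular, the diagram is bipartite if and only if $\mu_n=0$ for all odd
$n$.

Let $w,w'$ be unitary representations on finite dimensional spaces $V,V'$, and
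let $S\in\mathbb B(V,V')\otimes A$ be a morphism from $V\otimes A$ to
$V'\otimes A$. Applying the counit to the equivariance condition gives
\begin{equation}\label{morphism}
S=w'^*(S_0\otimes1)w,\qquad S_0=(\id\otimes\varepsilon)(S).
\end{equation}
So $S_0\neq0$ if $S\neq0$. Hence the ranks
$d_i=\dim(\cE_i\otimes_\varepsilon\C)$ are positive integers, with $Md=2d$ and
$d_o=1$. The connected graphs with such a vector are classically known
\cite[\S1.4]{GHJ}, \cite{HPR}, and on each of them $d$ is unique up to a scalar.

The bipartite ones are the McKay graphs of the closed subgroups
$\Gamma\subset SU(2)$ containing $-1$. They bear the names of these groups:
$\T_{2m}$, $\T$, $D_n^*$ $(2\leq n\leq\infty)$, $A_4^*$, $S_4^*$, $A_5^*$ and
$SU(2)$. The others are listed below with their bipartite double covers. A loop
contributes $1$ to the diagonal of $M$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
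\begin{tabular}{lll}
type & graph & cover\\ \hline
$\T_n$ (odd $n\geq1$) & cycle of length $n$ & $\T_{2n}$\\
$A_m'$ $(2\leq m<\infty)$ & path of $m$ vertices, a loop at each end & $\T_{2m}$\\
$A_\infty'$ & half-line, a loop at its end & $\T$\\
$D_n$ (odd $n\geq3$) & fork, path and loop, $(n+3)/2$ vertices & $D_n^*$
\end{tabular}
\end{center}
The type $\T_1$, for which $M=(2)$, is also called $1$, and $A_2'$ is also
called $D_1$.

Let $\Gamma$ be the group whose McKay graph is the diagram of $A$, or its double
cover if the diagram is not bipartite. Closed walks of even length lift to the
cover, and $o$ corresponds to a character of $\Gamma$ because $d_o=1$. So $A$
has the same $\mu_{2n}$ as $C(\Gamma\backslash SU(2))$. These numbers determine
$\Gamma$: their growth gives its order, $\mu_2\neq0$ characterizes the abelian
groups, and among the others $\mu_4\neq0$ characterizes the $D_n^*$.

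It follows that $\C$, $C(\T_{2m}\backslash\suq)$, the quantum spheres and
$A_{D_\infty^*}$ have the types $SU(2)$, $\T_{2m}$, $\T$ and $D_\infty^*$. For
$q=-1$, the type of $C(H\backslash SO(3))$ is the preimage of $H$ in $SU(2)$.
Likewise $B_k$ and $B_{\infty,k}$ have type $A_\infty'$, and the coideals (c)
and (d) of Theorem \ref{minus} have type $D_n$. In the two remaining cases we
have to choose between a cycle and a path with loops.

For $A=C(\T_n\backslash\suq)$, the element \eqref{morphism} has entries in $A$
exactly when $S_0$ intertwines the actions of $\T_n$. So the diagram is the McKay
graph of $\T_n$, which is the cycle.

For $A=B_{m,k}$ with $2\leq m<\infty$, we use the inclusion
$B_{\infty,k}\subset A$. The loop of $A_\infty'$ gives a $B_{\infty,k}$-module
$\cE$ of rank one with $\cE\subset H_{1/2}\otimes\cE$. The module
$\cE\otimes_{B_{\infty,k}}A$ has the same two properties, and it is irreducible
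because its rank is one. Hence the diagram of $A$ has a loop, and it is $A_m'$.
\qed

\end{document}
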